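\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\RE{{\sc Random Edge}}

\title{The Exact Worst Case of the \RE\ Rule\\ on Three-Dimensional Linear Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every $n$, the largest expected number $f(n)$ of steps of the
\RE\ pivot rule on a $3$-polytope with $n$ facets. For $n\ge5$ it is
\[
f(n)\ =\ \frac{4833\,(n-2)-\delta(n-2)}{3584}-1\ ,
\]
where $\delta$ is an explicit bounded function that has period $14$ from $n=38$ on.
The maximum is attained on polytopes that arise from the tetrahedron by cutting
off vertices. It does not increase if one admits non-simple polytopes, or even
non-planar $3$-connected graphs.
\end{abstract}

\section{Introduction}

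The \RE\ rule lets the simplex algorithm follow an improving edge that is picked
uniformly at random. In high dimensions it can need superpolynomially many steps
(Friedmann, Hansen and Zwick~\cite{FHZ}). In dimension three every monotone path
has linear length, and one may ask for the precise worst case.

Let $f(n)$ be the maximum expected number of steps of \RE, taken over all
$3$-polytopes with $n$ facets, all linear objective functions that are not
constant on any edge, and all starting vertices. For the tetrahedron one finds
$f(4)=\frac{11}6$. Kaibel, Mechtel, Sharir and Ziegler~\cite{KMSZ03}, working
with simple polytopes, proved $1.3445\,n\le f(n)\le1.4943\,n$ for large $n$, and
they obtained $f(10)$ and $f(12)$ by complete enumeration. The journal
version~\cite{KMSZ05} raises the lower coefficient to $\frac{1897}{1408}>1.3473$.
These seem to be the best published bounds.

We give a formula for all $n$. Put $\delta(m)=\rho(m\bmod 14)$, where
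\[
\begin{array}{c|cccccccccccccc}
r&0&1&2&3&4&5&6&7&8&9&10&11&12&13\\\hline
\rho(r)&0&45&62&58&33&15&60&77&52&27&30&47&85&60
\end{array}
\]
with the following eighteen exceptions:
\[
\begin{array}{c|ccccccccc}
m&1&2&3&4&5&6&7&8&9\\
\delta(m)&1249&706&163&68&197&214&175&136&265\\\hline
m&10&12&13&16&21&24&26&27&35\\
\delta(m)&142&176&95&104&108.5&72&92&67&91
\end{array}
\]
Throughout the paper,
\[
u=3584,\qquad \lambda=4833,\qquad \Phi(m)=\frac{\lambda m-\delta(m)}{u}\ .
\]
The function $\Phi$ is increasing.

\begin{theorem}\label{thm:main}
For every $n\ge5$ we have $f(n)=\Phi(n-2)-1$.
\end{theorem}

Thus $f(5),f(6),f(7),\ldots=3,\frac{35}8,\frac{91}{16},\ldots$, and $f(n)$ is
within $0.074$ of $\frac{4833}{3584}(n-2)-1$, with equality exactly for
$n\equiv2\pmod{14}$. The formula reproduces the enumerated values
$f(10)=\frac{39}4$ and $f(12)=\frac{1593}{128}$. The upper bound needs no
geometry.

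\begin{theorem}\label{thm:graph}
Let $(V,E)$ be a $3$-connected graph with an acyclic orientation that has one
source and one sink, and let $n=|E|-|V|+2\ge5$. From any vertex, the walk along
uniformly chosen outgoing edges reaches the sink in at most $\Phi(n-2)-1$
expected steps.
\end{theorem}

By Euler's formula this covers all $3$-polytopes with $n$ facets.
Section~\ref{sec:low} constructs the matching examples. It uses two ideas
from~\cite{KMSZ03,KMSZ05}: visiting probabilities are read as a flow, and a
configuration made by vertex cuts is repeated along a chain. The upper bound in
Section~\ref{sec:high} takes a different route from those papers. An exchange
argument shows that it suffices to consider graphs made of nested triangles.
(Local rewiring is also used by Cl\'ement and Guyer~\cite{CG}, to bound the number
of monotone paths in cubic graphs.) The optimization over nested triangles is a
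case analysis, given in full in the appendix. No step relies on a computer.

\section{Lower Bounds}\label{sec:low}

\subsection{Forks and Joins}

We count visited vertices, which is the number of steps plus one, and we refer
to the probability of traversing an edge as its \emph{flow}. A
\emph{$1$-vertex} has two incoming edges and one outgoing edge. A
\emph{$2$-vertex} has one incoming edge and two outgoing edges. From these we
assemble pieces with dangling input and output edges.
\begin{itemize}
\item A \emph{fork} has one input and two outputs. It is a single $2$-vertex (the
\emph{plain} fork), or a fork followed by a rung.
\item A \emph{join} has two inputs and one output. It is a single $1$-vertex, or
a rung followed by a join.
\item A \emph{rung} $(U,V)$ has two inputs and two outputs. Its first input feeds
the fork $U$. One output of $U$ and the second input feed the join $V$. The other
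output of $U$ bypasses $V$.
\end{itemize}
So forks and joins arise from one vertex by repeatedly replacing a vertex by a
triangle. We always regard a piece together with its recursive description.

The \emph{size} $|X|$ of a piece is its number of $1$-vertices. For given input
flows, its \emph{gain} is the expected number of its vertices that are visited,
and its \emph{loss} is $\lambda|X|-u\cdot\text{gain}$. Losses add up when pieces
are put together. The \emph{surplus} $s(U)$ of a fork is the negative of its loss
under a unit flow. A join $W$ is \emph{oriented} by declaring one input to be its
main input. Then $\ell(W)$ and $\ell'(W)$ are its losses under a unit flow into
the main and the other input, respectively. Put
\begin{align*}
N_y(W)&=y\lambda|W|+(1-y)\ell(W),\\
F_y(W)&=(1-y)\ell(W)+y\ell'(W),\\
H_y(W)&=\tfrac12\big(N_y(W)+F_y(W)\big)-uy .
\end{align*}
In all three expressions the main input carries $1-y$. The first is the loss of
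$W$ if the other input carries nothing, and the second is its loss if the other
input carries $y$. The third is the loss of the rung $(\text{plain},W)$ if the
fork receives $y$.

Write $(U,V,W)$ for the rung $(U,V)$ followed by the join $W$. Let $\gamma$ be
the fraction of the flow through $U$ that bypasses $V$. Orient $V$ and $W$ so
that their main inputs come from $U$ and $V$, respectively. The losses from the
first and the second input are
\begin{equation}\label{eq:rec}
\ell_1=-s(U)+N_\gamma(V)+F_\gamma(W),\qquad
\ell_2=\lambda|U|+\ell'(V)+\ell(W).
\end{equation}
If the first input is the main one, we call $(U,V,W)$ a \emph{block}, and
$\ell_1$ its loss.

The plain fork has surplus $3584$. The only fork $T$ of size $1$ is a triangle,
with output flows $\frac34,\frac14$ and surplus $3231$. We use four
\emph{standard} oriented joins: the single vertex $J_1$, and the blocks
$J_2=(\text{plain},J_1,J_1)$, $J_3=(T,J_1,J_1)$ and $J_4=(T,J_1,J_2)$, the last
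two with $\gamma=\frac14$. Then $|J_i|=i$, and with $Y=uy$ we get
from~\eqref{eq:rec}:
\begin{equation}\label{eq:std}
\begin{array}{c|c|c|c|c}
&(\ell,\ell')&N_y&F_y&H_y\\\hline
J_1&(1249,1249)&1249+Y&1249&1249-\frac12Y\\
J_2&(706,2498)&706+\frac52Y&706+\frac12Y&706+\frac12Y\\
J_3&(163,7331)&163+4Y&163+2Y&163+2Y\\
J_4&(68,6788)&68+\frac{43}8Y&68+\frac{15}8Y&68+\frac{21}8Y
\end{array}
\end{equation}

\subsection{The Extremal Examples}

A \emph{ladder of level $j$} is a plain fork followed by rungs
$(\text{plain},W_i)$, $i=1,\dots,j-1$, each of which halves the lighter of the
two current edges and leads the heavier one into the main input of $W_i$. Its
output flows are $1-2^{-j}$ and $2^{-j}$. The \emph{word}
$W_1\cdots W_{j-1}VW$ denotes the block that consists of this ladder, the join
$V$ on its heavier output, and the final join $W$. Its loss is
\begin{equation}\label{eq:word}
-u+\sum_{i=1}^{j-1}H_{2^{-i}}(W_i)+N_{2^{-j}}(V)+F_{2^{-j}}(W).
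\end{equation}
We abbreviate the letter $J_i$ by $i$, so that the size of a word in standard
letters is its digit sum. For example, $112334$ has size $14$ and loss
\[
-3584+353+801+930+611+611+278=0 .
\]
Table~\ref{tab:list} is computed in the same way.

\begin{table}[ht]
\centering\small
\begin{tabular}{lrr|lrr|lrr}
word&size&loss&word&size&loss&word&size&loss\\\hline
112&4&68&1123434&18&33&11233444&22&52\\
11234&11&47&1123344&18&40&11234434&22&83.5\\
111334&13&95&1124334&18&103&11234344&22&87\\
112334&14&0&1123444&19&15&11234444&23&27\\
112434&15&45&1124434&19&78&11243444&23&97\\
112344&15&59&1124344&19&85&11244444&24&72\\
112444&16&104&1124444&20&60&112334444&26&92\\
1123334&17&58&11233434&21&108.5&112344444&27&67
\end{tabular}
\caption{The blocks with loss less than $109$.}\label{tab:list}
\end{table}

\begin{lemma}\label{lem:delta}
The function $\delta$ is subadditive. For every $m\ge1$ there is an oriented join
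of size $m$ with $\ell=\delta(m)$.
\end{lemma}

\begin{proof}
One checks from the table that $\rho$ is subadditive on $\mathbb Z/14$; only
pairs with $\rho(r)+\rho(r')<85$ need attention. As $\delta(m)\ge\rho(m\bmod14)$,
this gives $\delta(a+b)\le\delta(a)+\delta(b)$ unless $a+b$ is exceptional. For
the exceptional sums the inequality is checked directly.

The value $\delta(m)$ is attained by $J_1,J_2,J_3$ for $m\le3$, by the words
$1112$, $1114$, $11134$, $11334$ for $m=5,7,10,12$, and by a word in
Table~\ref{tab:list} for each size that occurs there. For $m=6$ take $(T,J_1,W)$
with $\gamma=\frac14$, where $W$ is the block
$(\text{plain},J_1,(\text{plain},J_1,J_2))$, whose losses are $(964,2308)$.

By~\eqref{eq:rec}, the join $(\text{plain},V,W)$, entered through its second
input, runs through $V$ and $W$ in series. So sizes and losses can be added. All
remaining values come from
\begin{gather*}
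8=4+4,\quad 9=4+5,\quad 30=11+19,\quad 35=17+18,\\
38=19+19,\quad 40=17+23,\quad 41=18+23,\quad 49=11+19+19,
\end{gather*}
and from adding copies of $112334$.
\end{proof}

\begin{theorem}\label{thm:low}
For $n\ge5$ we have $f(n)\ge\Phi(n-2)-1$.
\end{theorem}

\begin{proof}
The three lower vertices of a tetrahedron form a copy of $J_2$. Its two inputs
come from the top vertex, and its last vertex receives a third edge from the top
vertex in place of an output. Every join of size $m\ge2$ arises from $J_2$ by
replacing vertices by triangles. Each replacement is realized by cutting off the
vertex with a plane. The plane may meet the three edges at any small distances,
so the new vertices on incoming edges, and likewise those on outgoing edges, can
be put in any order of height. When we cut off the lowest vertex, we put the new
lowest vertex on the edge from the top vertex.

For the join of Lemma~\ref{lem:delta} with $m=n-2$, we obtain a simple polytope
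with $2m$ vertices, and thus with $n$ facets. Started at the head of the main
input, \RE\ visits $\Phi(m)$ vertices in expectation.
\end{proof}

\section{Upper Bounds}\label{sec:high}

The following theorem, which is proved in the appendix, says that the joins of
Lemma~\ref{lem:delta} are optimal among joins. In this section we reduce
Theorem~\ref{thm:graph} to it.

\begin{theorem}\label{thm:join}
Every oriented join $W$ satisfies $\ell(W)\ge\delta(|W|)$.
\end{theorem}

It is convenient to put
\[
\psi(t)=\min_{k\ge1}\big(t\lambda k+(1-t)\delta(k)\big)\qquad(0\le t\le1).
\]
This function is concave and nondecreasing, $\psi(0)=0$, and $\psi(t)=1249+ut$
for $t\ge\frac18$. A join that satisfies Theorem~\ref{thm:join} in both
orientations, and receives a total flow of $1-t$, has loss at least $\psi(t)$.

\subsection{Networks}

Consider a finite acyclic digraph, with some dangling input edges, that consists
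of $1$-vertices, $2$-vertices, and one sink of indegree three. For a vertex set
$X$, let $\partial X$ be the set of edges with exactly one end in $X$, inputs
included. The digraph is a \emph{network} if $|\partial X|\ge3$ for all nonempty
$X$. In particular, a network has no parallel edges and at least three inputs.
Its \emph{size} is the number of $1$-vertices plus one. It has fewer $2$-vertices
than its size, so there are finitely many networks of each size. The
\emph{value} $E(e)$ of an edge is the expected number of vertices visited by the
walk that starts at the head of $e$.

Call $X$ \emph{regular} if it avoids the sink or has no leaving edge. We need
three simple facts.
\begin{itemize}
\item[(F1)] If $X$ has only one entering edge, then all of $X$ is reachable from
its head, so no directed path leaves $X$ and returns. The same conclusion holds
if $X$ avoids the sink and has only one leaving edge. Hence it holds for all
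regular $X$ with $|\partial X|=3$. Moreover, a set with one entering edge and
some leaving edge avoids the sink, so every set with $|\partial X|\le2$ is regular.
\item[(F2)] Let $|\partial Y|=3$, and replace $Y$ by another piece $Y'$ with the
same boundary edges. If all nonempty subsets of $Y'$ have at least three boundary
edges, then so do all nonempty sets. Indeed, suppose that $X$ splits $Y'$, and
that $k$ edges of $\partial Y'$ end in $X\cap Y'$. Then at least $3-k$ edges join
$X\cap Y'$ to $Y'\setminus X$, so $|\partial X|\ge|\partial(X\cup Y')|\ge3$.
\item[(F3)] If two sets of a network with three boundary edges each intersect,
then their intersection has three boundary edges. This follows from the
submodularity of $|\partial X|$.
\end{itemize}

A \emph{funnel} is a piece with three inputs that is either the sink alone, or a
rung that feeds two inputs of a funnel. Given a network $D$, contract regular
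triangles as long as there are any. This yields a network $\bar D$ without
regular triangles, whose $2$-vertices, $1$-vertices and sink stand for forks,
joins and a funnel of $D$. Flows and values in $\bar D$ always refer to these
pieces. Conversely, by (F2), substituting such pieces into any network gives a
network.

\subsection{An Exchange Lemma}

\begin{lemma}\label{lem:exchange}
Let a probability distribution on the inputs of $D$ be given, under which every
vertex is visited with positive probability. If $\bar D$ has a $2$-vertex, then
there is a network that has all the inputs of $D$, no larger size, and a larger
mean input value.
\end{lemma}

\begin{proof}
We work in $\bar D$. Let $Y$ be a minimal regular set with $|Y|\ge2$ and
$|\partial Y|=3$; if there is none, let $Y$ be the whole vertex set. Thus
\begin{equation}\label{eq:min}
\text{every regular }X\subsetneq Y\text{ with }|\partial X|=3\text{ is a single vertex.}
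\end{equation}
The set $Y$ contains a $2$-vertex: if $|\partial Y|=3$, then $Y$ spans at least
$|Y|$ edges and so contains an undirected cycle, whose top vertex is a $2$-vertex.

Fix a topological order, and let $U$ be the last $2$-vertex of $Y$. Some
out-neighbor of $U$ lies in $Y$, since otherwise $|\partial(Y\setminus U)|\le2$.
Let $W$ be the first one. It is not the sink, because then both out-neighbors
would lie in $Y$. So $W$ is a $1$-vertex. Let $a$ be the edge into $U$, let
$e=UW$, and let $b$ be the other edge out of $U$. Let $c$ be the other edge into
$W$, and $d$ the edge out of $W$. By (F1) and the choice of $W$, no path leads
from $b$ to $W$. Let $p>0$ and $q\ge0$ be the flows on $a$ and $c$.

Suppose that the fork $U$ has gain $\sigma$ per unit of flow and sends the
fraction $\gamma$ to $b$. Take $U$ off its place, merging $a$ with $e$. If we then
insert it, with $b$ attached, into an edge of flow $\varphi$ and value $x$ that is
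not reachable from $b$, the mean value grows by $\varphi\beta(x)$, where
\[
\beta(x)=\sigma-\gamma\,\big(x-E(b)\big).
\]
The function $\beta$ is strictly decreasing, and the original place contributes
$p\beta(E(e))$.

If the head of $b$ lies in $Y$ and is not reachable from $W$, then it is a
$1$-vertex, and $e$ and $b$ play symmetric roles. We then name them so that
$E(e)\le E(b)$, which makes $\beta(E(e))$ positive. So the following cases are
exhaustive.

\paragraph{Case 1:} $\beta(E(e))\ge0$.\\
Move $U$ to the edge $d$. As $E(d)<E(e)$, we have
$(p+q)\beta(E(d))>p\beta(E(e))$, so the mean value grows.

If the result is not a network, then by (F2) some nonempty $X\subseteq Y$ now has
at most two boundary edges. It contains exactly one of $U$ and $W$. Remove that
vertex from $X$. What remains is a regular set of $\bar D$ with three boundary
edges, and these include both $a,c$ or both $b,d$. (If $X$ contains the sink,
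then by (F1) it has no leaving edge, and the removed vertex is $U$.)
By~\eqref{eq:min} this set is a single vertex. It forms a regular triangle with
$U$ and $W$, a contradiction.

\paragraph{Case 2:} $\beta(E(e))<0$, and the head of $b$ lies in $Y$ and is
reachable from $W$.\\
Delete $U$, merge $a$ with $e$, and make $b$ a new input. The mean value grows.

Suppose that a nonempty set $X'$ now has at most two boundary edges. Let
$X=X'\cup\{U\}$ if $W\in X'$, and $X=X'$ otherwise. Then $X$ has more boundary
edges in $\bar D$ than $X'$ has now. This forces $U,W\in X$ and $|\partial X|=3$,
with $b$ leaving $X$. A path from $W$ to the head of $b$ leaves $X$ by a second
edge. So $X$ has one entering edge, and it avoids the sink by (F1). Now $X\cap Y$
contains $U$ and $W$ but not the head of $b$, and it has three boundary edges
by (F3). This contradicts~\eqref{eq:min}.

\paragraph{Case 3:} $\beta(E(e))<0$, and $b$ leaves $Y$.\\
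Here $Y$ avoids the sink. It has a second leaving edge, reachable from $W$, and so
it has just one entering edge, which ends at a $2$-vertex. If $d$ left $Y$, then
$Y\setminus\{U,W\}$ would be a single vertex by~\eqref{eq:min}, and $Y$ would be a
triangle. So $d$ ends at a $1$-vertex $W'\in Y$. Let $r$ be the other edge into
$W'$. Both $c$ and $r$ lie inside $Y$. Let $\varphi$ and $\tau$ be the flows on
$e$ and $r$, let $g\ge g'$ be the gains of the join $W'$ from its two inputs, and
let $g_e$ be the gain of $W$ from $e$.

If $\tau>\varphi$, exchange the heads of $e$ and $r$, and connect $d$ to the input
of $W'$ with gain $g$. According to the input that $d$ used before, the mean
value grows by
\[
(\tau-\varphi)(g_e+g-g')>0\qquad\text{or by}\qquad(\tau-\varphi)g_e+q(g-g')>0 .
\]
If $\tau\le\varphi$, first connect $d$ to the input with gain $g$. This costs
nothing, since $d$ carries at least as much flow as $r$. Now $E(r)<E(e)$. Move $U$
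to the edge $r$. Since $\tau<p$, the mean value grows by
$\tau\beta(E(r))-p\beta(E(e))\ge(\tau-p)\beta(E(e))>0$.

Both changes keep the graph acyclic, and after either of them
$S=\{W,W',U\}$ is an undirected path with middle vertex $W'$. The two further
edges at $W$ are $c,r$ after the first change and $a,c$ after the second. Those at
$U$ are $a,b$ and $r,b$, respectively. Suppose that a nonempty $X\subseteq Y$ now
has at most two boundary edges. It must split $S$, and there are three
possibilities.
\begin{itemize}
\item $X\cap S$ is an end vertex of the path. Then $X\setminus S$ is a single
vertex by~\eqref{eq:min}, incident with both further edges of that end vertex. For
$U$ this is impossible, as $b$ leaves $Y$. For $W$ it gives a regular triangle in
$\bar D$.
\item $S\setminus X$ is an end vertex. Then $X\cup S$ has three boundary edges,
including both further edges of that vertex, and $X\cup S=Y$ by~\eqref{eq:min}.
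But $c,r\notin\partial Y$, and $a,b\in\partial Y$ would give
$|\partial(Y\setminus U)|=2$ in $\bar D$.
\item $X$ separates $W'$ from both end vertices. Moving $W'$ to the other side
gives a nonempty set of $\bar D$ with at most one boundary edge.
\end{itemize}
Each is a contradiction, so the result is a network by (F2).
\end{proof}

\subsection{The Bound for All Graphs}

\begin{theorem}\label{thm:input}
In a network of size $m$, every input $e$ satisfies $E(e)\le\Phi(m)$.
\end{theorem}

\begin{proof}
Choose a network $D$ of size at most $m$ and an input $e$ with maximal $E(e)$, and
subject to this with fewest vertices. The vertices reachable from $e$ form a
network, so all vertices are reachable. By Lemma~\ref{lem:exchange}, $\bar D$ has
no $2$-vertex. Hence $D$ is a series of joins followed by a funnel, and only one
input of the funnel carries flow.

If the funnel has a rung, then after the first rung two of the three current
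edges carry flow and one is idle. Suppose that a later rung is the first to use
the idle edge. Its fork is reachable, so the idle edge enters its join, while an
edge with positive flow passes the rung by. Lead this edge into the join instead.
The output of the join and the idle edge now have to be connected to two inputs of
the rest of the funnel; give the one with the larger value to the output of the
join. The result is again a funnel, and $E(e)$ has increased. This is impossible.

So an idle input runs directly into the sink. Without it the funnel is a join,
with the sink as its last $1$-vertex. Thus $E(e)$ is the total gain of a series of
joins whose sizes add up to the size of $D$. Theorem~\ref{thm:join} and the
subadditivity of $\delta$ finish the proof.
\end{proof}

A walk that starts at the source needs a separate argument.

\begin{theorem}\label{thm:source}
In a network $D$ of size $m\ge3$ with exactly three inputs, the average input
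value is at most $\Phi(m)-1$.
\end{theorem}

\begin{proof}
Give each input the flow $\frac13$, and let $D$ have the maximal average. Call
$\lambda m-uE(e)$ the loss of the input $e$. It is nonnegative by
Theorem~\ref{thm:input}. An average loss of $u+265=3849$ suffices. We first show:

\begin{itemize}
\item[$(*)$] Let $X$ be a set that avoids the sink, is entered only by inputs, and
consists of $k$ $1$-vertices and $k$ $2$-vertices. The theorem holds if $k=2$, or
if $k\ge3$ and some input does not enter $X$.
\end{itemize}
For $k\ge3$ the input in question reaches a network of size at most $m-3$. So its
loss is at least $3\lambda$, and the average loss is at least $\lambda$.

For $k=2$, pass through $X$ in topological order; at least three edges are current
at all times. If the types of the vertices are $2,1,2,1$, then the first two gain
$\frac56$ and leave the flows $\frac12,\frac13,\frac16$. The next two gain at most
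$\frac{13}{12}$ and leave flows of at most $\frac23$. If the types are $2,2,1,1$,
then the first two gain $\frac23$ and leave
$\frac13,\frac16,\frac16,\frac16,\frac16$, or they gain $\frac12$ and leave
$\frac13,\frac13,\frac16,\frac1{12},\frac1{12}$. Merging
$\frac13+\frac13+\frac16$ is impossible: postponing the second $2$-vertex would
leave only two current edges. So in every case $X$ gains at most $2$, and the
three edges after $X$ carry at most $\frac34$ each.

Replace $X$ by the rung $(T,J_1)$ with $\gamma=\frac14$ and an idle edge beside it.
With a unit flow into $T$, this has size $2$, gain $3$ and output flows
$\frac34,\frac14,0$. Connect these outputs to the rest of $D$ in decreasing order
of value. We get a network of size $m$ with an input whose value exceeds the old
average by at least $1$. Theorem~\ref{thm:input} now proves $(*)$.

Cases 1 and 3 of Lemma~\ref{lem:exchange} preserve the size and the inputs, so they
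cannot occur. Two possibilities remain.

\paragraph{Case A:} $\bar D$ has no $2$-vertex.\\
Then $D$ is a funnel. By $(*)$ we may assume that its first rung has size $1$, and
thus loss $\lambda-\frac56u>1846$, and that its second rung $(U,V)$ has size at
least $2$. The fork $U$ receives a flow $p\le\frac12$, and a flow of at least
$\frac16$ passes this rung by.

If $U$ is plain, then $|V|\ge2$, and a flow $t\ge\frac16+\frac p2$ avoids $V$. The
rung then has loss at least $t\lambda|V|+(1-t)\delta(|V|)-up\ge2199$. Otherwise,
Theorem~\ref{thm:join} for the block $(U,J_1,J_1)$ with $\gamma\le\frac12$ gives
$s(U)\le4290$, and the rung has loss at least
$(1-p)\lambda-4290p+\psi(\frac16)>2117$. The rest of the funnel has nonnegative
loss, so the total exceeds $3849$.

\paragraph{Case B:} Case 2 of Lemma~\ref{lem:exchange} applies.\\
We keep its notation. From $\bar D$ it produces a network $D'$ with inputs
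$e_1,e_2,e_3,b$, in which the average value of $e_1,e_2,e_3$ is larger than
before. Let $e_3$ have the least value of the three. Put a plain fork in front of
$e_1$ and $e_2$. If this gives a network, we are done by Theorem~\ref{thm:input}.

Otherwise $D'$ has a set with boundary $\{e_1,e_2,h\}$, for some edge $h$. Its
complement $Z$ contains the head of $e_3$ or of $b$, and so
$\partial Z=\{e_3,b,h\}$. We have $W\notin Z$, since otherwise $Z\cup\{U\}$ would
have only two boundary edges in $\bar D$. The head of $b$ is reachable from $W$, so
$h$ enters $Z$. Thus $Z$ has no leaving edge. Its complement $X$ in $\bar D$ is
entered only by $e_1,e_2$ and left only by $b,h$.

If $X=\{U,W\}$, then $Z\cap Y$ is a single vertex by (F3) and~\eqref{eq:min}, and
$Y$ is a triangle, which is excluded. So $X$ has at least two $1$-vertices, and
$(*)$ applies to the corresponding set of $D$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:graph} and~\ref{thm:main}]
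Splitting a vertex into two adjacent vertices, each of degree at least three,
preserves $3$-connectivity (Tutte~\cite{Tutte}). It also preserves $|E|-|V|$.
Consider a vertex of degree at least four. If it has two incoming edges, split them
off to a new $1$-vertex; this shortens no walk. Otherwise, expand it into a tree of
vertices of degree three, directed away from its root. Assign the old outgoing
edges to the leaves so that larger values get larger probabilities. This is at
least as good as the uniform choice.

So we may assume that the graph is cubic. Then it has $n-3$ $1$-vertices, and
deleting its source leaves a network of size $n-2$ with three inputs. From the
source, the expected number of steps is the average input value, and
Theorem~\ref{thm:source} applies. From any other vertex $v$ it is $E(e)-1$, where
$e$ is an edge into $v$. This edge is an input of the network of vertices reachable
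from $v$, and Theorem~\ref{thm:input} applies. Together with
Theorem~\ref{thm:low}, this also proves Theorem~\ref{thm:main}.
\end{proof}

\section{Discussion}

The configurations in~\cite{KMSZ03,KMSZ05} have sizes $4$, $10$ and $11$, and their
gains $\frac{43}8$, $\frac{1721}{128}$ and $\frac{1897}{128}$ equal $\Phi(4)$,
$\Phi(10)$ and $\Phi(11)$. So each of them is optimal for its size. The best ratio
needs size $14$, and the formula for $f$ needs blocks of size up to $27$. The
periodic pattern starts at $n=38$, well beyond the range that was enumerated.

It was suggested in~\cite{KMSZ03} that planarity might help to improve the upper
bound. By Theorem~\ref{thm:graph}, it has no influence on the worst case.
Connectivity does matter. Insert into an edge of the tetrahedron a chain of copies
of the fork $T$, each followed by a $1$-vertex that merges its two outputs. The
graph is cubic, planar and $2$-connected. Every copy raises $n$ by $2$ and adds
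$\frac{13}4$ expected steps. Hence the coefficient $\frac{13}8$, which is announced
in~\cite{KMSZ03} as an upper bound without $3$-connectivity, cannot be lowered.

\begin{thebibliography}{9}
\bibitem{CG} F.~Cl\'ement and D.~Guyer, \emph{Monotone paths on acyclic 3-regular
graphs}, arXiv:2508.02108, 2025.
\bibitem{FHZ} O.~Friedmann, T.~D. Hansen and U.~Zwick, \emph{Subexponential lower
bounds for randomized pivoting rules for the simplex algorithm}, Proc.\ 43rd ACM
STOC, 2011, pp.~283--292.
\bibitem{KMSZ03} V.~Kaibel, R.~Mechtel, M.~Sharir and G.~M. Ziegler, \emph{The
Random Edge rule on three-dimensional linear programs}, arXiv:math/0301076, 2003.
\bibitem{KMSZ05} V.~Kaibel, R.~Mechtel, M.~Sharir and G.~M. Ziegler, \emph{The
simplex algorithm in dimension three}, SIAM J. Comput.\ 34 (2005), pp.~475--497.
\bibitem{Tutte} W.~T. Tutte, \emph{A theory of 3-connected graphs}, Indag.\ Math.\ 23
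(1961), pp.~441--455.
\end{thebibliography}

\appendix
\section{Appendix: Proof of Theorem~\ref{thm:join}}

Put $\theta(m)=\max\{\delta(m),109\}$, except that $\theta(8)=192$. Then
$\theta(m)\le265$ for $m\ge3$, $\theta(m)\le176$ for $m\ge10$, and $\theta(m)=109$
for $m=11$ and $m\ge13$. We prove Theorem~\ref{thm:join} by induction on the size
$m$, together with the following claim.

\begin{quote}
\emph{Every block of size $m$ that is not in Table~\ref{tab:list} has loss at least
$\theta(m)$.}
\end{quote}

For $m\le2$ the only joins are $J_1$ and $J_2$. Let $m\ge3$, and assume both
statements for all smaller sizes. The blocks in Table~\ref{tab:list} satisfy the
theorem. If the main input of $(U,V,W)$ is the second one, then the theorem follows
from~\eqref{eq:rec} and the subadditivity of $\delta$. So it remains to prove the
claim.

\subsection{Estimates for Smaller Joins}

Call a join \emph{long} if $\ell+\ell'\ge5512$. Put
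\[
c_1=(1249,1249),\ \ c_2=(706,2498),\ \ c_3=(1059,1955),\ \
c_4=(964,2308),\ \ c_5=(1093,2213).
\]
A join \emph{dominates} $c_k$ if its two losses, in increasing order, are at least
the entries of $c_k$.

\begin{lemma}\label{lem:coarse}
A join of size $k<m$ is long, or it dominates $c_5$, or $k\le4$ and it
dominates~$c_k$.
\end{lemma}

For such a join $W$, in either orientation, the lemma gives
\begin{equation}\label{eq:coarse}
\begin{gathered}
F_{1/2}(W)\ge1249,\qquad F_t(W)\ge1154\ \text{ for }\tfrac14\le t\le\tfrac34,\\
F_{1/4}(W)\ge1283,\ 1300,\ 1373\quad\text{for }|W|=3,\ |W|=4,\ |W|\ge5,\\
\tfrac12\ell(W)+\ell'(W)\ge1955\quad\text{for }|W|\ge2 .
\end{gathered}
\end{equation}
Note also that $N_t(V)\ge2946$ for $2\le|V|<m$ and $t\ge\frac14$.

\begin{proof}
We use induction on $k$ and apply~\eqref{eq:rec} to $(U,V,W)$. If $|U|\ge2$, then
$\ell_2\ge9666$. If $U=T$ and $V=J_1$, then $\ell_2\ge6082$. If $U=T$ and $|V|\ge2$,
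then $\ell_2\ge4833$ and $\ell_1\ge-3231+2946+1154=869$. If $U$ is plain and
$|V|\ge2$, then
\[
\ell_1+\ell_2=-u+\tfrac12\lambda|V|+\tfrac12\ell(V)+\ell'(V)+2F_{1/4}(W)
\ge-3584+4833+1955+2308=5512 .
\]
In all these cases the join is long. Finally, if $U$ is plain and $V=J_1$, then
$(\ell_1,\ell_2)=(F_{1/2}(W)-543,\ 1249+\ell(W))$. If $W$ dominates $c_i$ with
$i\le4$, this dominates $c_{i+1}$. If $W$ is long or dominates $c_5$, it dominates
$c_5$.
\end{proof}

Consider now a block $(U,V,W)$ of size at most $m$ with $|U|\le1$. If $U$ is plain,
its loss is at least $-3584+3041+1249=706$. If $U=T$, its loss is at least $869$,
unless $\gamma=\frac14$ and $V=J_1$. In that case
\begin{equation}\label{eq:T}
\ell_1=F_{1/4}(W)-1086,\qquad \ell_2=6082+\ell(W).
\end{equation}
For $W=J_1$ and $W=J_2$ we get $111$ and $112$, and $J_2$ with reversed orientation
gives $964$. For $|W|=3$, $|W|=4$ and $|W|\ge5$ we get at least $197$, $214$ and
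$287$. \emph{This proves the claim for blocks with $|U|\le1$.}

\begin{lemma}\label{lem:other}
Every non-standard oriented join of size less than $m$ satisfies the following
bounds at $y=2^{-j}$.
\[
\begin{array}{c|ccccccc}
j&3&4&5&6&7&8&\ge9\\\hline
N_y\ge&2263&1389&886&511&323&229&18uy\\
F_y\ge&1000&617&400&300&220&140&10uy\\
H_y\ge&1183&779&531&349&243&170&13uy
\end{array}
\]
\end{lemma}

Together with~\eqref{eq:std}, the lemma gives lower bounds $N^j,F^j,H^j$ that hold
at $y=2^{-j}$ for \emph{all} oriented joins of size less than $m$:
\begin{equation}\label{eq:minima}
\begin{array}{c|cccccccc}
j&3&4&5&6&7&8&9&\ge10\\\hline
N^j&1697&1059&611&369&218.5&143.25&105.625&18uy\\
F^j&908&488&278&173&120.5&94.25&70&10uy\\
H^j&930&611&362&215&141.5&104.75&86.375&13uy
\end{array}
\end{equation}

\begin{proof}
The last row follows from the first two. We use induction on the size, so
that~\eqref{eq:minima} holds for the parts of the given join $(U,V,W)$.

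Suppose that $\ell\ge516$. If the join is long, then
$F_y\ge(1-2y)516+5512y$, which suffices. If not, the bounds on $F_y$ follow at once
from Lemma~\ref{lem:coarse}. Now suppose that $\ell<516$. There are four cases.
\begin{itemize}
\item The join is a block with $|U|\le1$. Then~\eqref{eq:T} holds with $|W|\ge3$.
So $(\ell,\ell')\ge(292,6082)$ if $W$ is long, and $(\ell,\ell')\ge(197,7046)$
otherwise.
\item The join is a block with $|U|=2$. The fork $T$ followed by a rung of size $1$
has gain $\frac{29}8$ and output flows $\frac58,\frac38$, or gain $\frac{27}8$ and
output flows $\frac78,\frac18$. The plain fork followed by a rung of size $2$ has
gain at most $\frac{27}8$ and output flows at least $\frac18$. In all cases
$-s(U)+\psi(\gamma)\ge-733$, so $\ell\ge F_\gamma(W)-733$. Hence $W\ne J_1$, and
$F^3=908$ gives $(\ell,\ell')\ge(175,9666)$.
\item The join is a block with $|U|\ge3$. Either $(\ell,\ell')\ge(109,14499)$, or
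the block is in Table~\ref{tab:list}. In the latter case $\ell'(V)\ge6788$ and
$|U|\ge4$, with $|U|\ge7$ if $\ell<47$. So $(\ell,\ell')\ge(47,26120)$ or
$(\ell,\ell')\ge(0,40619)$.
\item The main input is the second one. By~\eqref{eq:rec}, $U$ is plain and
$|V|,|W|\ge3$. If we orient $V$ by this input, then $F_y$ equals
$H_y(V)+F_{y/2}(W)\ge H^j+F^{j+1}$.
\end{itemize}
Each of the six pairs above, and the last expression, satisfies the bounds on $F_y$.

In all four cases the size is at least $5$. So for every non-standard join, the
pair $(\text{size},\ell)$ is at least one of $(2,2498)$, $(3,516)$, $(5,136)$,
$(11,47)$, $(14,0)$. This gives the bounds on $N_y$.
\end{proof}

At $y=\frac12$ and $y=\frac14$, the join $J_1$ has $H_y$ equal to $H^1=353$ and
$H^2=801$. By~\eqref{eq:coarse} and the bound $N_t\ge2946$ (or $N_{1/2}\ge4833$),
every other join exceeds these values by at least $353$. A ladder of level $j$
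therefore has surplus at most $s_j=u-\sum_{i<j}H^i$, where
\[
\begin{array}{c|cccccccccc}
j&1&2&3&4&5&6&7&8&9&\ge10\\\hline
s_j&3584&3231&2430&1500&889&527&312&170.5&65.75&26u2^{-j}-111.625
\end{array}
\]
In particular, $s_j\le13u2^{-j}$. Also, $\psi(2^{-j})=N^j$ for $3\le j\le9$, and
$\psi(2^{-10})>66$.

\subsection{Blocks That Are Words}

Consider a word of size $m$ whose ladder has level $j$. Level $1$ has been treated.
At level $2$, a first letter other than $1$ gives a loss of at least
$-3231+353+2145+1154>265$, and the first letter $1$ has been treated. So let
$j\ge3$.

By~\eqref{eq:word}, the loss is at least $b_j=-s_j+N^j+F^j$ plus the \emph{excesses}
of the letters over the bounds $H^i$, $N^j$ and $F^j$. We have
\[
b_3,\dots,b_8=175,\ 47,\ 0,\ 15,\ 27,\ 67,\qquad b_j>109\ \text{ for }j\ge9 .
\]
We may assume that the first two letters are $11$. Table~\ref{tab:excess} lists the
other excesses. Letters of size at most $2$ after the third position have excess at
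least $207$, at all levels. Their excess is above $265$ if they have size $1$ or
stand last.

\begin{table}[ht]
\centering\small
\begin{tabular}{cc|cccccc}
&level&3&4&5&6&7&8\\\hline
$H$&$J_1$&95&$*$&$*$&$*$&$*$&$*$\\
&$J_2$&0&207&$*$&$*$&$*$&$*$\\
&$J_3$&129&0&25&60&77.5&86.25\\
&$J_4$&$*$&45&0&0&0&0\\
&other&253&168&169&134&101&65\\\hline
$N$&$J_1$&0&$*$&$*$&$*$&$*$&$*$\\
&$J_2$&129&207&$*$&$*$&$*$&$*$\\
&$J_3$&258&0&0&18&56.5&75.75\\
&$J_4$&$*$&213&59&0&0&0\\
&other&$*$&$*$&$*$&142&104&85\\\hline
$F$&$J_1$&$*$&$*$&$*$&$*$&$*$&$*$\\
&$J_2$&22&$*$&$*$&$*$&$*$&$*$\\
&$J_3$&151&123&109&102&98.5&96.75\\
&$J_4$&0&0&0&0&0&0\\
&other&92&129&122&127&99&45
\end{tabular}
\caption{Excesses, from~\eqref{eq:std} and Lemma~\ref{lem:other}. A star means more
than $265$, and the rows ``other'' are lower bounds. The reversed $J_2$ has excess
above $265$ everywhere.}\label{tab:excess}
\end{table}

For $j=3$, the only words with loss below $265$ are $1114$ and $1112$, and their
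losses equal $\theta(7)$ and $\theta(5)$. Let $j\ge4$. Reading off the combinations
with total below $109$ gives exactly the words of these levels in
Table~\ref{tab:list}. This settles $m=11$ and $m\ge13$.

Let $m\in\{10,12\}$, and suppose that the loss is below $176$. Then all letters
after the third have size at least $3$. For $j=4$ the word is $11134$ or $11233$,
with size $10$ and loss $142$ or $170$, which is at least $\theta(10)$. For $j\ge5$
the size forces $j=5$, third letter $1$ and a last letter of size $3$. But this
costs at least $95+109$.

Let $m\le9$, and suppose that the loss is below $265$. At most one letter after the
third has size less than $3$; it has size $2$ and is not last. Hence $j=4$, and at
least two of the following hold: the third letter is $1$, the fourth has size $2$,
the last is not $4$. But then the loss is at least $47+95+123=265$.

\subsection{All Other Blocks}

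Consider a block $(U,V,W)$ of size $m$ that is not a word, and let $\ell$ be its
loss. The fork $U$ is a plain fork followed by rungs. Let $L$ be its longest initial
ladder, let $j$ be the level of $L$, and put $y=2^{-j}$. If $U=L$, then $j\ge2$ and
$V$ lies on the lighter output, so $\ell\ge-3231+\frac34\lambda>265$.

Otherwise, let $(X,W_0)$ be the rung that follows $L$. Put $k=|X|$, let
$p\in\{y,1-y\}$ be the flow into $X$, and let $\gamma$ now be the fraction of it
that bypasses $W_0$. The fork $X$ has $k+1$ $2$-vertices, so $\gamma\ge2^{-k-1}$.
Let $R$ be the rest of the block, consisting of the later rungs, $V$ and $W$. Let
$F_t(R)$ be its loss when the output of $W_0$ carries $1-t$ and the bypass
carries~$t$.

If $Z$ is a fork with output flows $1-t$ and $t$, then $Z$ followed by $R$ is a
block $ZR$ with loss $F_t(R)-s(Z)$. The induction hypothesis applies to it whenever
$|Z|<|L|+k+|W_0|$.

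We also have $F_0(R),F_1(R)\ge0$, by induction on the number of rungs in $R$. With
no rungs, this follows from Theorem~\ref{thm:join} for $V$ and $W$. Otherwise write
$R$ as a rung $(X',W')$ followed by $R'$. From the input of $X'$, the loss is that of
the smaller block $X'R'$ plus a nonnegative loss of $W'$. From the other input, it is
a sum of $\lambda|X'|$, a loss of $W'$ and a loss of $R'$.

Let $C\ge\psi(\gamma p)$ be the loss of $W_0$, and let $\ell_0\ge0$ be the loss of
the block $XR$. Then
\begin{equation}\label{eq:exact}
\ell=-s(L)+(1-p)\lambda k-p\,s(X)+C+F_{\gamma p}(R).
\end{equation}
Since $F_{\gamma p}(R)=pF_\gamma(R)+(1-p)F_0(R)$, this gives
\begin{equation}\label{eq:rough}
\ell\ge-s_j+(1-p)\lambda k+C+p\,\ell_0 .
\end{equation}

\paragraph{Case 1:} $p=y$.\\
Here $k\ge1$, by the maximality of $L$. For $j\ge2$, \eqref{eq:rough} gives
$\ell\ge-3231+\frac34\lambda>265$. For $j=1$ it gives $\ell\ge1249$ if $k\ge2$, and
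$\ell\ge-3584+\frac12\lambda+\psi(\frac18)>529$ if $k=1$.

\medskip
From now on $p=1-y$ and $j\ge2$. The concavity of $\psi$ turns~\eqref{eq:rough} into
\begin{equation}\label{eq:Q}
\ell\ge(1-y)Q+y\lambda k-s_j,\qquad\text{where } Q=\psi(\gamma)+\ell_0 .
\end{equation}

\paragraph{Case 2:} $k\ge2$.\\
We always have $Q\ge\psi(2^{-k-1})+\ell_0$. If $\ell_0<109$, then $XR$ is in
Table~\ref{tab:list}, and $X$ is an initial part of its ladder. Then either
$\gamma\ge2^{-7}$, or $\gamma=2^{-8}$ and $\ell_0\ge67$; both give $Q\ge210$. This
yields the bounds on $Q$ below. The bounds on $\ell$ follow by minimizing
\eqref{eq:Q} over $j$, using $s_j\le13uy$ in the last column.
\[
\begin{array}{c|ccccccc}
k&2&3&4&5&6,7,8&9&\ge10\\\hline
Q\ge&1697&1059&611&369&210&175&109\\
\ell\ge&263&309&281&213&122&173&109
\end{array}
\]
This settles $m\ge13$. If $m\le12$, then the size of $XR$ lies between $k+2$ and
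$10$. So $\ell_0\ge68$, and $\ell_0\ge136$ for $k\ge3$. The columns $k\le5$ did not
use $\ell_0$, and adding $\frac34\ell_0$ lifts all of them above $265$. For $k\ge6$
we have $m\ge10$ and $|W_0|\le3$, so $C\ge163$. Since $s_j-6\lambda y<86$ for all $j$,
\eqref{eq:rough} gives $\ell\ge163+102-86>176\ge\theta(m)$.

\medskip
In the last two cases we insert into~\eqref{eq:exact} the identity
\[
F_{\gamma p}(R)=(1-2y)F_\gamma(R)+2yF_{\gamma/2}(R).
\]

\paragraph{Case 3:} $k=1$.\\
If $\gamma=\frac34$, then $Q\ge3937$, and~\eqref{eq:Q} gives $\ell>265$. Let
$\gamma=\frac14$. Taking for $Z$ the fork $T$ and the ladder with letters $11$, we
get $F_{1/4}(R)\ge3231$ and $F_{1/8}(R)\ge2430$. Also $C\ge2145-896y$. Hence
\[
\ell\ge2145+5566y-s_j\ge305 .
\]

\paragraph{Case 4:} $k=0$.\\
Now $\gamma=\frac12$. Let $\ell_1$ and $\ell_2$ be the losses of the blocks $ZR$ for
$Z$ plain and for $Z=T$, so that $F_{1/2}(R)=3584+\ell_1$ and
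$F_{1/4}(R)=3231+\ell_2$. With $C\ge3041-1792y$ we get
\[
\ell\ge3041+1086y-s_j+(1-2y)\ell_1+2y\ell_2 .
\]
For $j\ge3$ this exceeds $265$. Let $j=2$. If $L\ne T$ or $W_0\ne J_1$, then the
estimate for $s(L)$ or for $C$ improves by more than $265$. Otherwise the two blocks
have sizes $m-2$ and $m-1$, and
\[
\ell\ge81.5+\tfrac12(\ell_1+\ell_2).
\]
For $m=4,\dots,12$, the induction hypothesis bounds this from below by
\[
516,\quad197,\quad214,\quad287,\quad276,\quad265,\quad282,\quad285,\quad176,
\]
where $m=9$ uses $\theta(8)=192$. Each of these is at least $\theta(m)$.

For $m\ge13$, suppose that $\ell<109$. Then $\ell_1,\ell_2<55$, so both blocks are
words from Table~\ref{tab:list} that begin with $112$. But the second word is the
first one with a letter $1$ put in front, so it begins with $111$. This
contradiction completes the induction. \qed

\end{document}
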